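\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem*{introthm}{Theorem \ref{Thalf}}
\newtheorem*{introprop}{Proposition \ref{Pkey}}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathbf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}

\title[Regularity from Half of the Syzygies]{A Short Proof of McCullough's Bound on Regularity from Half of the Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02; Secondary: 14F06}
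\keywords{regularity, syzygies, K\"unneth formula}

\begin{document}

\begin{abstract}
Let $I$ be a homogeneous ideal in a polynomial ring $S$ in $n$ variables over a field. McCullough used the Boij--S\"oderberg decomposition theorem to bound $\reg(S/I)$ by a polynomial in the maximal degrees of the first $\lceil n/2\rceil$ syzygies. We prove the same bound, over every field, by computing the cohomology of line bundles on a product of projective lines. The decomposition theorem is not needed. We also observe that a construction of Ullery rules out a linear bound in the same data.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a proper homogeneous ideal of $S=K[x_1,\ldots,x_n]$, and write $t_i$ for the largest degree of a minimal $i$th syzygy of $S/I$. Bounds on $\reg(S/I)$ that use only $t_1$ must be doubly exponential in $n$. McCullough \cite[Theorem 4.7]{M1} found a much smaller bound that uses the first half of the numbers $t_i$. Our purpose is to give a short proof of his result.

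\begin{introthm}[McCullough]
For every proper homogeneous ideal $I\subset S$, with $h=\lceil n/2\rceil$,
\[\reg(S/I)\le \sum_{i=1}^h t_i+\frac{\prod_{i=1}^h t_i}{(h-1)!}.\]
\end{introthm}

The theorem follows in a few lines from one inequality.

\begin{introprop}
Let $2\le s\le\pd(S/I)$. If $t_i<t_s$ for all $i<s$, and $t_{s+1}\le t_s$, then
\[\prod_{i=1}^{s-1}(t_s-t_i)\le\prod_{i=1}^{s-1}t_i.\]
\end{introprop}

In substance, this is the inequality that drives \cite{M1}, where it is extracted from the decomposition of the Betti table into pure diagrams. We prove it directly. In the model case, where $s=n$ and the $t_i$ increase, its two sides are the dimensions of cohomology groups of two line bundles on $(\PP^1)^{n-1}$. The connecting homomorphisms of the resolution map a subspace of one group onto the other.

These line bundles, and the idea of tensoring them with a free resolution to get inequalities, are due to Eisenbud and Schreyer \cite{ES,ES2}. Our contribution is to see that the present inequality needs only a chain of surjections. We do not use the existence of pure resolutions, the facets of the cone of Betti tables, the positivity theorem of \cite{ES}, or the extension to modules that are not Cohen--Macaulay \cite{BS}. The final estimate is also shorter: the computation with symmetric polynomials in \cite[Lemmas 4.5 and 4.6]{M1} is replaced by $\prod(1-a_i)\ge1-\sum a_i$.

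Section 2 gives the notation and describes earlier work, and Section 3 recalls the textbook facts that we need about $(\PP^1)^{n-1}$. The proof is in Section 4. Section 5 shows by an example that no linear bound is possible.

\section{Background and Terminology}

Throughout, $K$ is any field, $S$ has the standard grading, and $\m=(x_1,\ldots,x_n)$. Let
\[0\to F_p\to\cdots\to F_1\to F_0=S,\qquad F_i=\bigoplus_j S(-j)^{\beta_{i,j}},\]
be the minimal graded free resolution of $S/I$, so that $p=\pd(S/I)\le n$. For $0\le i\le p$ put $t_i=\max\{j\mid\beta_{i,j}\ne0\}$. Then $t_0=0$, minimality gives $t_i\ge i$, and
\[\reg(S/I)=\max\{t_i-i\mid 0\le i\le p\}.\]
For $i>p$ we put $t_i=0$, so that Theorem~\ref{Thalf} also makes sense when $p<h$.

As far as we know, the proof in \cite{M1} is the only earlier proof of Theorem~\ref{Thalf}. Several related bounds have been obtained by other methods. Eisenbud, Huneke and Ulrich \cite[Corollary 4.1]{EHU} showed that
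\begin{equation}\label{Econvex}
t_n\le t_i+t_{n-i}\qquad(0\le i\le n)
\end{equation}
when $\dim(S/I)\le1$. Herzog and Srinivasan \cite{HS} gave an elementary proof that $t_p\le t_1+t_{p-1}$ for all nonzero $I$. McCullough \cite{M2} later bounded the regularity linearly in terms of $t_1$ and the $t_i$ with $i\le p-\codim(I)$; in small codimension this takes most of the resolution. Caviglia and De Stefani \cite{CD} need only a fixed fraction of the resolution, but their bound is an iterated exponential that also involves the number of generators of $I$. None of these results is used below.

\section{Review of Line Bundles on Products of Lines}

Assume $n\ge2$ and let $X=(\PP^1_K)^{n-1}$. Multiplying $n-1$ linear forms in two variables gives a nonzero form with $n$ coefficients, and so defines a morphism
\[\pi\colon X\to\PP^{n-1}_K=\operatorname{Proj}S.\]
The coefficients of the product are linear in each factor, so $\pi^*\OO(1)=\OO(1,\ldots,1)$. By unique factorization, $\pi$ has finite fibers. A morphism with finite fibers between smooth varieties of the same dimension is flat \cite[Theorem 23.1]{Mat}, so $\pi^*$ is exact.

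Given integers $d_1\le\cdots\le d_{n-1}$ and a finitely generated graded $S$-module $M$, write
\[H^i_\dd(M)=H^i\bigl(X,\ \pi^*\widetilde M\otimes\OO(d_1-1,\ldots,d_{n-1}-1)\bigr).\]
Sheafification, $\pi^*$, and tensoring with a line bundle are all exact. Hence a short exact sequence of graded modules gives a long exact sequence of the groups $H^i_\dd$. We set $d_0=-\infty$ and $d_n=+\infty$.

\begin{lem}\label{LKunneth}
For $0\le i\le n-1$ and every integer $j$,
\[\dim_K H^i_\dd(S(-j))=
\begin{cases}
\prod_{k=1}^{n-1}|d_k-j|&\text{if }d_i<j<d_{i+1},\\
0&\text{otherwise.}
\end{cases}\]
\end{lem}

\begin{proof}
By the K\"unneth formula, $H^*_\dd(S(-j))=\bigotimes_{k} H^*(\PP^1,\OO(d_k-j-1))$. The $k$th factor has dimension $|d_k-j|$. It lies in cohomological degree $0$ if $j<d_k$, and in degree $1$ if $j>d_k$.
\end{proof}

When the $d_k$ are distinct, this is the computation by which Eisenbud and Schreyer construct supernatural bundles; see \cite[Section 4]{ES2}. We allow repetitions because the $t_i$ need not increase.

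\section{Main Results}

We begin with the product inequality. The point is to choose $\dd$ so that $H^i_\dd(F_i)=0$ for $1\le i<s$.

\begin{prop}\label{Pkey}
Let $2\le s\le\pd(S/I)$. If $t_i<t_s$ for all $i<s$, and $t_{s+1}\le t_s$, then
\[\prod_{i=1}^{s-1}(t_s-t_i)\le\prod_{i=1}^{s-1}t_i.\]
\end{prop}

\begin{proof}
Put $T=t_s$ and take an integer $N>T$. Let $d_i=N$ for $s\le i\le n-1$, and define
\[d_i=\min\{t_i,d_{i+1}\}\qquad\text{for }i=s-1,\ldots,1.\]
Then $0<d_1\le\cdots\le d_{s-1}<T<d_s$.

Let $1\le i<s$. Each summand $S(-j)$ of $F_i$ has $j\le t_i$, so $j<d_{i+1}$ forces $j\le d_i$. Thus $H^i_\dd(F_i)=0$ by Lemma~\ref{LKunneth}. Write $Z_i$ for the image of $F_i\to F_{i-1}$, so that $Z_1=I$. The exact sequences $0\to Z_{i+1}\to F_i\to Z_i\to0$ now give surjective connecting maps
\begin{equation}\label{Echain}
H^0_\dd(S)\supseteq H^0_\dd(Z_1)\onto H^1_\dd(Z_2)\onto\cdots\onto H^{s-1}_\dd(Z_s).
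\end{equation}

The module $F_{s+1}$ is generated in degrees at most $T$ and maps into $\m F_s$. Its image is therefore killed by the projection of $F_s$ onto a summand $S(-T)$. So $Z_s$ surjects onto the free module $S(-T)$, and hence has it as a direct summand. By \eqref{Echain},
\[\dim_K H^{s-1}_\dd(S(-T))\le\dim_K H^0_\dd(S).\]
By Lemma~\ref{LKunneth}, this says that
\[(N-T)^{n-s}\prod_{i=1}^{s-1}(T-d_i)\le N^{n-s}\prod_{i=1}^{s-1}d_i.\]
Since $0<d_i\le t_i<T$ for $1\le i<s$, the inequality remains true with each $d_i$ replaced by $t_i$. Divide by $N^{n-s}$ and let $N\to\infty$.
\end{proof}

The case $s=p$ recovers \cite[Theorem 4.4]{M1}, which has since been sharpened by the result of Herzog and Srinivasan quoted above.

\begin{thm}[McCullough]\label{Tlast}
Suppose $p\ge2$, and let $B=\max\{t_i+t_{p-i}\mid 0<i<p\}$. Then $t_p\le B$ and $\reg(S/I)\le B-p$.
\end{thm}

\begin{proof}
If $t_p>B$, then $t_p-t_i>t_{p-i}>0$ for $0<i<p$. Multiplying these inequalities contradicts Proposition~\ref{Pkey} with $s=p$. The second claim follows, since $0\le t_i-i\le t_i+t_{p-i}-p$ for $0<i<p$.
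\end{proof}

For the main theorem, we apply the proposition at the last step of the resolution where the regularity is attained.

\begin{thm}[McCullough]\label{Thalf}
For every proper homogeneous ideal $I\subset S$, with $h=\lceil n/2\rceil$,
\[\reg(S/I)\le \sum_{i=1}^h t_i+\frac{\prod_{i=1}^h t_i}{(h-1)!}.\]
\end{thm}

\begin{proof}
Let $s\le p$ be the largest index with $t_s-s=\reg(S/I)$, and put $T=t_s$. We show that $T$ itself is at most the stated bound. This is clear if $s\le h$, so assume $s>h$. By the choice of $s$,
\[t_{s+1}\le T\qquad\text{and}\qquad T-t_i\ge s-i\quad\text{for }i<s,\]
so Proposition~\ref{Pkey} applies. There are $k=s-h-1$ indices $i$ with $h<i<s$. Together they contribute a factor of at least $k!$ to its left side and at most $T^k$ to its right side. Hence
\[\prod_{i=1}^h(T-t_i)\le\frac{T^k}{k!}\prod_{i=1}^h t_i\le\frac{T^{h-1}}{(h-1)!}\prod_{i=1}^h t_i.\]
The second step holds because $k\le n-h-1\le h-1$ and $T\ge s>h$. Now divide by $T^{h-1}$ and use the inequality $1-\sum a_i\le\prod(1-a_i)$, valid for $a_i\in[0,1]$:
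\[T-\sum_{i=1}^h t_i\ \le\ T\prod_{i=1}^h\Bigl(1-\frac{t_i}{T}\Bigr)\ \le\ \frac{\prod_{i=1}^h t_i}{(h-1)!}.\qedhere\]
\end{proof}

\begin{rmk}
The proof needs only $s\le2h$, so $h$ may be any positive integer with $2h\ge p$. Proposition~\ref{Pkey} also extends to a graded module generated by $\mu$ elements of nonnegative degree. In that case $\dim_K H^0_\dd(F_0)\le\mu\dim_K H^0_\dd(S)$, and all the copies of $S(-t_s)$ in $F_s$ split off from $Z_s$. Under the same hypotheses on the $t_i$, the argument gives
\[\beta_{s,t_s}\prod_{i=1}^{s-1}(t_s-t_i)\le\mu\prod_{i=1}^{s-1}t_i.\]
This is the counterpart of \cite[Proposition 4.2]{M1}.
\end{rmk}

\section{Examples and Questions}

One might try to prove Theorem~\ref{Thalf} by way of a stronger, linear bound. In this direction, McCullough asked in \cite[Question 5.1]{M1} whether \eqref{Econvex} holds in every dimension, and he reported in \cite{M2} that he knew no counterexample. Both hopes fail in six variables. The ideals below are an instance of Ullery's construction \cite{U}; we only choose the input module, by rescaling the degrees of one that she uses. We have not seen this consequence recorded.

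\begin{eg}\label{Enonlinear}
Let $A=K[z_1,\ldots,z_4]$ and $S=A[y_1,y_2]$. Fix $k\ge1$ and put $q=\binom{k+3}{3}-1$. The minimal resolution of $A/(z_1,\ldots,z_4)^{k+1}$ has shifts $0,k+1,k+2,k+3,k+4$, and its last module has rank $q+1$. Dualize it, apply the flat substitution $z_i\mapsto z_i^q$, and twist. The result is the minimal resolution of an $A$-module $M$ with $q+1$ generators and with shifts
\[q,\quad 2q,\quad 3q,\quad 4q,\quad (k+5)q.\]
View $M$ as an $S$-module killed by $y_1,y_2$. Its minimal resolution over $S$ is obtained by tensoring with the Koszul complex on $y_1,y_2$. So $t_i(M)=(i+1)q$ for $i\le3$, and $t_6(M)=(k+5)q+2$.

Let $J=(y_1,y_2)^q$. Since $J/(y_1,y_2)J\cong A(-q)^{q+1}$, there is a graded surjection $J\to M$. Its kernel is an ideal $I$, and there is an exact sequence
\[0\to M\to S/I\to S/J\to0.\]
The minimal resolution of $S/J$ has length $2$ and shifts $0,q,q+1$. The long exact sequence of $\Tor$ therefore gives, for $S/I$,
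\[t_1\le2q,\qquad t_2\le3q,\qquad t_3=4q,\qquad t_6=(k+5)q+2.\]
For $k=3$ we get $t_6=154>152=t_3+t_3$, so \eqref{Econvex} fails. In general $\reg(S/I)\ge(k+5)q-4$, so the ratio of $\reg(S/I)$ to $\max\{t_1,t_2,t_3\}$ is unbounded as $k$ grows.
\end{eg}

\begin{qst}
Fix $n$ and let $h=\lceil n/2\rceil$. What is the infimum of the exponents $e$ for which $\reg(S/I)=O\bigl(\max\{t_1,\ldots,t_h\}^e\bigr)$, uniformly in $I$?
\end{qst}

For $n=6$, Theorem~\ref{Thalf} shows that this infimum is at most $3$. Since $q$ grows like $k^3$, Example~\ref{Enonlinear} shows that it is at least $4/3$.

\end{document}
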